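\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{$(\mathcal C,\mathcal D)$}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\mfence}{\mathsf{mf}}
\newcommand{\sfence}{\mathsf{sf}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\xflag}{\mathit{flag}}
\newcommand{\xstop}{\mathit{stop}}
\newcommand{\xdone}{\mathit{done}}
\newcommand{\NP}{\textup{\textsc{NP}}}
\newcommand{\PSPACE}{\textup{\textsc{Pspace}}}
\newcommand{\EXPTIME}{\textup{\textsc{Exptime}}}
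\newcommand{\NEXPTIME}{\textup{\textsc{Nexptime}}}
\newcommand{\TNEXPTIME}{\textup{2-\textsc{Nexptime}}}

\title{On parametric verification with a leader\\ under TSO and PSO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of one leader and arbitrarily many identical contributors
that read and write a shared memory under the TSO or PSO memory model.
Without a leader, reachability under TSO is \PSPACE-complete [Abdulla, Atig,
Rezvan'20]. The case with a leader was left open in [Abdulla et al.'23], even
for finite-state processes. We show that under both models it is
\NEXPTIME-complete for finite-state processes and \TNEXPTIME-complete for
pushdown processes. Liveness, which is undecidable for a fixed number of
processes, has the same complexity. Finally, we prove that liveness remains
decidable when every process is subject to a fairness condition.
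\end{abstract}

\section{Introduction}

Store buffers give finite-state programs much of the power of unbounded
queues. Under total store order (TSO), the memory model of x86, and under
partial store order (PSO), reachability for a fixed number of finite-state
processes is decidable but not primitive recursive. Repeated reachability is
undecidable~\cite{ABBM10}. If processes are recursive, reachability is
undecidable even under sequential consistency.

Leaving the number of processes unspecified can remove such obstacles. In
the model of Hague~\cite{Hag11}, a pushdown leader and any number of anonymous
pushdown contributors read and write a sequentially consistent register.
There are no atomic read-modify-write instructions. Reachability in this model
is \PSPACE-complete~\cite{EGM16}, and Fortin, Muscholl and
Walukiewicz~\cite{FMW16} proved the same for liveness. Their key idea is that
the copies of a contributor that supply a value on demand can be brought back
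and used again, so that finitely many of them support an infinite run. The
leader then matters only through the downward closure of its behaviours.

Parametrization also helps under TSO. Without a leader, reachability is
\PSPACE-complete for finite-state processes~\cite{AAR20} and
\EXPTIME-complete for pushdown processes~\cite{AAF23}. Abdulla et
al.~\cite[Section~8]{AAF23} ask for the decidability and complexity of the
problem with a single leader, and point out that this is open even for
finite-state processes. They also ask about other memory models, among them
PSO. We answer the questions on the leader and on PSO by carrying the approach
of~\cite{FMW16} over to weak memory.

Our first result is that reachability and liveness are in \NEXPTIME\ for a
finite-state leader, and in \TNEXPTIME\ for a pushdown leader. The difficulty
is that the memory sees reorderings of the leader's traces. These need not
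form a context-free language, so the usual constructions of downward closures
do not apply. We describe the downward closure of the reorderings of a
context-free language by objects of bounded size.

Our second result is that these bounds are tight, already for reachability.
The leader cannot trust a sequence of values received from contributors,
since copies can repeat any of them. But it can check that a location was
\emph{not} written during some period. We show that this is enough to compare
the contents of two very long store buffers.

Finally, we consider fairness. As in~\cite{FMW16}, the liveness problem lets
a contributor stop at any moment. We show that decidability is retained when
every contributor must satisfy an acceptance condition, for example when it
must run until it terminates.
\medskip

\noindent\emph{Related work.}
Under sequential consistency, liveness was first shown decidable
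in~\cite{DEGM15}. The use of first writes and capacities goes back
to~\cite{Hag11,EGM16,LMW15}. Its counterpart for TSO without a leader is the
pivot abstraction of~\cite{AAR20}. Our reduction of infinite executions to
finite ones adapts the supported loops of~\cite{FMW16}. As in~\cite{CMS19}, we
summarize a loop by the values written in it. We take two further ideas
from~\cite{FMW16}: counting to ensure that a contributor misses no value, and
the set semantics. Replacing contributors by finitely many minimal behaviours
appears in~\cite{MSW17}.

For finite-state processes under TSO, bare decidability of reachability with a
leader can be derived from~\cite{AABN18}, where atomic instructions are
allowed. That more general problem is not primitive recursive. Under
release-acquire, which is a different model, reachability with a non-recursive
leader and non-recursive contributors is \NEXPTIME-complete~\cite{GKM21}.
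Neither paper treats recursion or liveness.
\medskip

\noindent\emph{Outline of the paper.}
Section~\ref{sec:prelim} defines the model and Section~\ref{sec:problem} states
the results. Section~\ref{sec:liveness} proves the upper bounds for liveness,
and Section~\ref{sec:reach} the lower bounds for reachability.
Section~\ref{sec:fair} deals with fairness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard definitions}

We write $\Sigma^\infty$ for the set of finite and infinite words over
$\Sigma$. A \emph{subword} of a word is obtained by deleting letters. A
\emph{shuffle} of finitely many words is an interleaving of all their letters.
An \emph{ideal} is a finite product of \emph{atoms} of the form $B^*$ or
$\set{b,\eps}$, with $B\subseteq\Sigma$ and $b\in\Sigma$. Any two words of an
ideal are subwords of a third word of the ideal. A regular language closed
under subwords is effectively a finite union of ideals~\cite{ACBJ04}.

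Our automata, finite or pushdown, accept finite words by final states and
infinite words by a B\"uchi condition. We use two standard facts about pushdown
automata, see~\cite{BEM97}. The configurations from which some word is accepted
form a regular set, computable in polynomial time. A non-empty language
contains a finite or an ultimately periodic word.

\subsection{Weak memory}

Fix finite sets $X$ of \emph{locations} and $G$ of \emph{values}, with
$0\in G$. The \emph{accesses} are the reads $r(x,g)$ and the writes $w(x,g)$,
for $x\in X$ and $g\in G$. For a write $a=w(x,g)$ we put $a^r=r(x,g)$. The
alphabet $\Sigma$ consists of the accesses and finitely many \emph{fences}. It
is partitioned into \emph{classes}: the reads of $x$ form the class $r_x$, the
writes to $x$ form the class $w_x$, and each fence is a class. Let $d$ be the
number of classes.

A \emph{memory model} is a reflexive relation $\PP$ on classes that contains
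$(r_x,w_x)$ for every $x$. It lists the orderings that the memory preserves.
\begin{itemize}
\item TSO has one fence $\mfence$. Its relation contains all pairs except the
  pairs $(w_x,r_y)$, for $x,y\in X$.
\item PSO has a second fence $\sfence$. Its relation omits in addition the
  pairs $(w_x,w_y)$ with $x\ne y$, and the pairs $(\sfence,r_y)$.
\end{itemize}
A \emph{trace} is a word in $\Sigma^\infty$, and its positions are
\emph{events}. Events $i<j$ form a \emph{preserved pair} if their pair of
classes is in $\PP$. The \emph{source} of a read is the last earlier write to
the same location in its trace, if there is one.

An \emph{execution} of traces $u_0,\dots,u_n$ is a linear order $\prec$ on all
their events, in which each event has finitely many predecessors, such that:
\begin{description}
\item[(E1)] $i\prec j$ for every preserved pair $i<j$;
\item[(E2)] a read $j$ of $x$ takes its value from the $\prec$-last write to
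  $x$ among those that come before $j$ in $\prec$ or in the trace of $j$; if
  there is none, its value is $0$.
\end{description}
This is the usual axiomatic presentation of store buffers, see~\cite{OSS09}
for TSO. A write is placed in $\prec$ at the moment it leaves its buffer. In
particular every write eventually does so, which is the standard assumption of
memory fairness~\cite{LNO21}. Inserting $\sfence$ after each write makes PSO
behave as TSO.

\subsection{Views and cuts}

A \emph{memory} is a map $m:X\to G$, and $m_0$ is constantly $0$. A sequence of
accesses is \emph{legal} if each read has the value of the last earlier write
to its location, or $0$ if there is none. A finite legal word \emph{ends in}
the memory obtained by applying its writes to $m_0$.

\begin{remark}\label{rem:copy}
In a legal word we may delete reads, and replace any letter by several
consecutive copies. The result is legal and ends in the same memory.
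\end{remark}

A \emph{local order} of a trace is a linear order on its events, with finitely
many predecessors for each event, that satisfies (E1) and in which every read
placed before its source has the value of that source. Such reads are called
\emph{forwarded}. Listing the other accesses in this order gives a \emph{view}
of the trace.

In a view, accesses to the same location appear in trace order. Indeed, the
only case not covered by $\PP$ is a write $i$ followed by a read $j$. Then $i$
equals or precedes the source of $j$, which precedes $j$.

\begin{lemma}\label{lem:views}
Traces $u_0,\dots,u_n$ have an execution iff they have views with a legal
shuffle.
\end{lemma}

\begin{proof}
Assume (E1). Among the earlier writes to $x$ in the trace of a read $j$, the
source is the $\prec$-last. So if $j$ precedes its source, (E2) says that they
have the same value. Otherwise (E2) says that $j$ has the value of the last
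write to $x$ before it in $\prec$, or $0$. Thus (E2) holds iff $\prec$ induces
local orders and its non-forwarded accesses form a legal word.

It remains to note that fences and forwarded reads can be put back into a
shuffle of views. Put each of them just before the next listed access of its
local order. Those with no such access form a final segment of their local
order, which we interleave with the rest of the shuffle.
\end{proof}

A \emph{cut} of a trace is a finite initial segment $I$ of a local order. Its
\emph{head} lists the non-forwarded accesses of $I$ in this order. Its
\emph{tail} lists the accesses outside $I$ \emph{in trace order}. Taking $I$
first and then all other events in trace order gives again a local order, in
which no read outside $I$ is forwarded. So the head followed by the tail is a
view. For the same reason, $I$ remains a cut with the same head if we change
the trace after the last position in $I$.

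\section{Problem statement and overview of results}\label{sec:problem}

A \emph{\CD-system} consists of a memory model and automata for two sets of
traces, $L_D$ for the leader and $L_C$ for contributors. An execution of the
system is an execution of some $u_0\in L_D$ and $u_1,\dots,u_n\in L_C$, for any
$n\ge0$. The system has \emph{no leader} if $L_D=\set{\eps}$. We consider three
problems, each a special case of the previous one.
\begin{enumerate}
\item In the \emph{fair liveness problem} we are given a system and automata
  for languages $L_1,\dots,L_q\subseteq L_C$. We ask for an execution in which
  each $L_i$ contains the trace of some contributor.
\item The \emph{liveness problem} is the case where $L_C$ contains all finite
  prefixes of its words.
\item The \emph{reachability problem} is the case where, moreover, all traces
  are finite.
\end{enumerate}
Repeated reachability in the sense of~\cite{FMW16} is liveness with $q=0$ and
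a B\"uchi condition on the leader. By taking products, fair liveness covers
every boolean combination of statements saying that the trace of the leader, or
of some contributor, has a given regular property.

\begin{example}
Suppose that contributors repeatedly call the operations of a library. Let
$L_1$ consist of the traces of runs that stay forever inside one operation. If
$L_C$ contains all traces, we obtain an instance of liveness that asks for a
violation of wait-freedom. If $L_C$ contains only the infinite traces and those
that stop between operations, we obtain an instance of fair liveness that asks
for starvation. For a fixed number of processes, both properties are
undecidable under TSO~\cite{WPL21}.
\end{example}

We begin with the most general statement, and then give the exact complexities.

\begin{theorem}\label{th:fair}
The fair liveness problem for pushdown \CD-systems is decidable.
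\end{theorem}

\begin{theorem}\label{th:leader}
Under TSO and under PSO, both reachability and liveness are complete for the
following classes:
\begin{center}
\upshape
\begin{tabular}{l|cc}
 & $X$ part of the input & $X$ fixed, $|X|\ge8$\\ \hline
finite-state processes & \NEXPTIME & \NP\\
pushdown processes & \TNEXPTIME & \NEXPTIME
\end{tabular}
\end{center}
The upper bounds hold for all memory models, with $d$ fixed in the last column.
Those of the first row need only the leader to be finite-state.
\end{theorem}

The same method extends the results of~\cite{AAR20,AAF23} to PSO and to
liveness.

\begin{theorem}\label{th:noleader}
Under TSO and under PSO, reachability and liveness for systems with no leader
are \PSPACE-complete for finite-state processes, and \EXPTIME-complete for
pushdown processes.
\end{theorem}

We prove Theorem~\ref{th:fair} last, since it uses the tools developed for the
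other two.

\section{Liveness}\label{sec:liveness}

This section proves the upper bounds of Theorem~\ref{th:leader}, and
Theorem~\ref{th:noleader}. We first reduce the problem to the existence of a
finite word called a stem. We then separate the part of a stem due to
contributors from the part due to the leader. The last step replaces the leader
by a downward closure. Prefix closure of $L_C$ is not used before
Section~\ref{sec:capacities}.

\subsection{Stems and supported loops}

A \emph{regime} is a triple $\rho=(K,\Lambda,m)$ of two sets of writes and a
memory. The intention is that contributors repeat the writes of $K$ forever,
and the leader those of $\Lambda$. A location is \emph{quiet} if no write of
$K\cup\Lambda$ concerns it. The accesses allowed in the long run are
\[
A=\set{a,\,a^r : a\in K\cup\Lambda}\ \cup\ \set{r(x,m(x)) : x\text{ quiet}}.
\]
Let $V_C$ be the set of heads of cuts of traces in $L_C$ whose tail is in
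$A^\infty$. We call the following subsets of $V_C$ the \emph{required sets}:
\begin{itemize}
\item for $1\le i\le q$, the set $V_i$, defined like $V_C$ but from $L_i$;
\item for $a\in K$, the set $V_a$, defined like $V_C$ but with a tail that
  starts with $a$ and contains $a$ infinitely often.
\end{itemize}
Let $U_D$ be the set of finite traces $u$ such that $uu'\in L_D$ for some $u'$
satisfying:
\begin{description}
\item[(L1)] all accesses of $u'$ are in $A$, and each write of $\Lambda$ occurs
  infinitely often;
\item[(L2)] for each read $r(x,g)$ of $u'$ with $w(x,g)\notin K$, either the
  previous access to $x$ in $u'$ has value $g$, or there is none and $m(x)=g$.
\end{description}
A finite automaton can check (L1) and (L2) while storing one value per
location. So an automaton for $U_D$, of the same kind as the leader, can be
built in time polynomial in the input and in $|G|^{|X|}$.

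\begin{definition}
A \emph{stem} for $\rho$ is a legal word ending in $m$ that is a shuffle of a
view of a trace in $U_D$ and of finitely many words of $V_C$, among which there
is a word of each required set.
\end{definition}

\begin{proposition}\label{prop:stem}
An instance of fair liveness is positive iff some regime has a stem.
\end{proposition}

The proof is in Appendix~\ref{app:stem}. Its idea is that after the stem all
processes can run in trace order, so the memory model plays no further role.
Many copies of a contributor with head in $V_a$ wait in front of the write $a$.
Whenever some process needs to read $a^r$, one of them performs its write. It
then advances along its tail until it waits in front of $a$ again.

We fix a regime $\rho$ until Section~\ref{sec:final}.

\subsection{Contributors}

\begin{lemma}\label{lem:test}
Let $V$ be $V_C$ or a required set, let $a$ be a write, and let $J,J'$ be ideals
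with at most $p$ atoms. Whether $V$ meets $J$, and whether $V$ meets $JaJ'$,
reduce to non-emptiness of the product of an input automaton with a finite
automaton having $(pd|G|)^{O(d)}$ states. The same holds if the displayed $a$
must be the last event of a finite trace.
\end{lemma}

\begin{proof}
Let $J=J_1\cdots J_p$. The automaton reads a trace and gives each event a
\emph{phase} in $\set{1,\dots,p,\infty}$, where $\infty$ means outside the cut.
It remembers the letter and phase of the last event of each class, and a linear
order on these events. For a new event it guesses a phase and a place in this
order. Phases must be non-decreasing along the order, and an event of phase
$\infty$ must be placed last. The automaton then checks the following.
\begin{itemize}
\item The new event, of class $c$, is placed after the remembered event of each
  class $c'$ with $(c',c)\in\PP$.
\item If it is a read placed before the remembered write to its location, the
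  two have the same value.
\item Any other access of finite phase $i$ is a letter of $J_i$, and an atom
  $\set{b,\eps}$ is used at most once. For the latter it suffices to remember
  the last atom used by each class.
\end{itemize}
It accepts if finitely many events have a finite phase, and the accesses of
phase $\infty$ satisfy the condition on tails in the definition of $V$.

A cut with head in $J$ and a suitable tail gives an accepting run. Conversely,
from an accepting run we build a linear order, sorted by phase, by inserting
the events one at a time. An event of phase $\infty$ goes at the end. Any other
event goes immediately after its remembered predecessor if that has the same
phase, and at the beginning of its phase otherwise. This respects all guesses.
Since $\PP$ is reflexive, each class is ordered as in the trace, so the first
check gives (E1) by transitivity. We obtain a local order, and the events of
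finite phase form the required cut.

For $JaJ'$ we add a phase that must be used exactly once, by $a$. The automaton
can also check that this event ends the trace.
\end{proof}

\subsection{The leader}

To the leader, contributors appear as a sequence of accesses. Let $\Delta$
consist of a disjoint copy of the accesses and of a \emph{marker} $\nu(a)$ for
each write $a$. We call these \emph{guest letters}, and regard heads of
contributors as words over $\Delta$. Legality ignores markers. A word
$\gamma\in\Delta^*$ is \emph{compatible} if some shuffle of $\gamma$ with a view
of a trace in $U_D$ is legal and ends in $m$.

Forwarding is awkward because it requires a read to precede an \emph{earlier}
event of its trace. We now describe compatible words using only constraints
that point forwards.

Let $\Gamma$ consist of $\Sigma$, $\Delta$, and a \emph{tagged} copy of each
read in $\Sigma$. The tagged reads of $x$ form a new class $f_x$. The guest
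letters for $x$, markers included, form a new class $g_x$. We extend $\PP$ by
treating $f_x$ exactly as $r_x$, and then adding the pairs
\[
(g_x,g_x),\quad (g_x,w_x),\quad (w_x,g_x),\quad (g_x,r_x),\quad (r_x,g_x),\quad
(f_x,g_x).
\]
The pair $(g_x,f_x)$ is not added. A \emph{reordering} of a word over $\Gamma$
is a permutation of its positions that keeps the order of all preserved pairs.

Let $E$ be the set of words obtained from a trace in $U_D$ by tagging some reads
and inserting guest letters, such that:
\begin{itemize}
\item the accesses of the word, including guests and tagged reads, form a legal
  word ending in $m$;
\item each tagged read of $x$ has a source, and no guest letter for $x$ lies
  between the two.
\end{itemize}
Here sources are always taken in the leader's trace.

\begin{lemma}\label{lem:leader}
A word is compatible iff it is the projection on $\Delta$ of a reordering of a
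word in $E$.
\end{lemma}

\begin{proof}
Let $\gamma$ be compatible, as witnessed by $u\in U_D$. Put fences and forwarded
reads back into the shuffle, and call the resulting order $\prec$. Tag the
forwarded reads of $u$. Insert each guest letter for $x$ into $u$ just before
the first non-forwarded leader access to $x$ that follows it in $\prec$, or at
the end if there is none. Guests inserted at the same place keep their order.

The accesses to $x$ between a forwarded read and its source are forwarded reads,
so no guest for $x$ is inserted there. On each location, the new word is the
given shuffle with the forwarded reads added directly after their sources. Hence
it belongs to $E$. The order $\prec$ respects the preserved pairs of $u$, and
those formed by guests and non-forwarded accesses. If a tagged read $j$ with
source $i$ is followed by a guest $h$ for the same location, then
$j\prec i\prec h$. So $\prec$ is a reordering.

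Conversely, let $\prec$ be a reordering of a word in $E$. Suppose that a leader
read precedes its source in $\prec$. Then no guest for that location lies between
them in the word: this holds by definition for a tagged read, and by the pairs
$(w_x,g_x)$ and $(g_x,r_x)$ otherwise. By legality the read has the value of its
source. Thus $\prec$ induces a local order.

Now delete the forwarded reads. We claim that the remaining letters for $x$ have
the same order in $\prec$ as in the word. The only pairs not preserved by $\PP$
are a leader write followed by a leader read $j$, and a guest followed by a
tagged read $j$. In both cases the first letter equals or precedes the source of
$j$, which precedes $j$. This proves the claim. So the remaining accesses,
listed according to $\prec$, form a legal word ending in $m$.
\end{proof}

\subsection{Capacities}\label{sec:capacities}

Assume now that $L_C$ is closed under prefixes. As in~\cite{LMW15,FMW16}, the
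marker $\nu(a)$ records the point from which contributors can supply $a$. A word
over $\Delta$ is \emph{well formed} if each marker occurs at most once, and each
write $a$ occurs only after $\nu(a)$.

Let $W_a$ be the set of words $v\,\nu(a)\,v'$ such that $vav'$ is the head of a
cut, with tail in $A^*$, of a finite trace in $L_C$ whose last event is the
displayed $a$.

\begin{lemma}\label{lem:capacity}
There is a stem for $\rho$ iff some well-formed compatible word $\gamma$ has a
subword in each required set, and a subword in $W_a$ for each marker $\nu(a)$
that it contains.
\end{lemma}

\begin{proof}
Given a stem, let $\gamma$ be the part due to contributors, with $\nu(a)$
inserted just before the first occurrence of each write $a$. Take the
contributor performing this occurrence, and truncate its trace right after it.
Its cut restricts to a cut of the truncated trace, whose head and tail are
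subwords of the old ones. This gives the subword in $W_a$.

Conversely, take a legal shuffle witnessing that $\gamma$ is compatible. We
create contributors by repeating letters, as allowed by Remark~\ref{rem:copy}.
For each required set, one contributor repeats the letters of the given subword.
For each occurrence of a write $a$ in $\gamma$, take the subword
$v\,\nu(a)\,v'\in W_a$. A new contributor repeats the letters of $v$ and $v'$, and
performs this occurrence of $a$. Its word is $v\,v_1\,a\,v_2$ with $v_1v_2=v'$.

This word is in $V_C$. Indeed, the last event of a trace starts no preserved
pair and is the source of no read, so it may be moved later within a cut.
Erasing the markers and the original reads of $\gamma$ leaves a stem.
\end{proof}

\subsection{Downward closure of reorderings}

By Lemmas~\ref{lem:leader} and~\ref{lem:capacity}, we need to know the subwords
of reorderings of a context-free language. We cannot take subwords first and
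reorder afterwards, since deleting a fence allows new reorderings.

In this subsection $\Gamma$ is any alphabet with $d$ classes and a reflexive
relation $\PP$ on them. Let $\Gg$ be a grammar over $\Gamma$ with $N$
nonterminals and right-hand sides of length at most two. For each derivation
$Y\Rightarrow^* zYz'$ with $z,z'\in\Gamma^*$, add the \emph{loop rule}
\[
Y\to\langle B\rangle\,Y\,\langle B'\rangle ,
\]
where $B$ and $B'$ are the sets of letters of $z$ and $z'$. Here
$\langle B\rangle$ is a new terminal symbol, except that
$\langle\emptyset\rangle=\eps$. We say that $\langle B\rangle$ \emph{contains} the
letters of $B$, and that a letter contains itself. The classes of a symbol, or
of a word, are those of the letters it contains.

\begin{definition}
A \emph{scheme} is a word generated by the extended grammar, together with a
non-empty real interval $[s_i(c),e_i(c)]$ for each position $i$ and each class
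$c$ of its symbol. The interval is a point if the symbol is a letter. For all
$(c,c')\in\PP$ we require, whenever the terms are defined:
\begin{description}
\item[(T1)] $e_i(c)\le s_j(c')$ for $i<j$;
\item[(T2)] $s_i(c)\le s_i(c')$ and $e_i(c)\le e_i(c')$.
\end{description}
A letter of class $c$ is \emph{available} at time $\tau$ if it is contained in
the symbol at some position $i$ with $\tau\in[s_i(c),e_i(c)]$. The scheme
\emph{covers} $b_1\cdots b_n$ if these letters are available at some times
$\tau_1<\dots<\tau_n$.
\end{definition}

\begin{lemma}\label{lem:sound}
Every word covered by a scheme is a subword of a reordering of a word generated
by $\Gg$.
\end{lemma}

\begin{proof}
Let $b_1\cdots b_n$ be covered at times $\tau_1<\dots<\tau_n$. Replace each use
of a loop rule by $n$ iterations of a derivation that justifies it. A symbol
$\langle B\rangle$ at position $i$ becomes $z^n$, where $z$ has the set of letters
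$B$. In the $h$-th copy of $z$, give each letter of class $c$ the time
\[
\max\bigl(s_i(c),\,\min(\tau_h,\,e_i(c))\bigr).
\]
The other letters keep their times. By (T1) and (T2), times do not decrease
along preserved pairs. So sorting by time, with ties broken by position, gives a
reordering. For each $h$, some occurrence of $b_h$ has time exactly $\tau_h$.
\end{proof}

\begin{lemma}\label{lem:small}
Every reordering of a word generated by $\Gg$ is covered by a scheme whose
derivation tree has at most $N(2d+2)^{2d+1}$ inner nodes on each branch.
\end{lemma}

\begin{proof}
Giving each position its rank in the reordering yields a scheme that covers it.
Choose a covering scheme whose tree has the fewest inner nodes. Put $k=2d+2$, and
suppose that some branch is too long. Then it contains $k^{2d+1}$ consecutive
derivations $Y\Rightarrow^+yYy'$ for one nonterminal $Y$. Label each of them by
the classes of $y$ and the classes of $y'$, viewed as one subset of a set of size
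$2d$.

Any sequence of $k^{t+1}$ sets whose union has at most $t$ elements contains $k$
consecutive non-empty blocks with equal unions. To see this, split it into $k$
blocks of equal length. If one of them has a smaller union than the whole
sequence, apply induction to that block.

We thus find consecutive derivations $Y\Rightarrow^+z_hYz'_h$, for $1\le h\le k$,
such that all $z_h$ have the same classes, and so do all $z'_h$. Let $B$ and $B'$
be the sets of letters contained in $z=z_1\cdots z_k$ and in $z'=z'_k\cdots z'_1$.
Expanding once each loop rule used in $Y\Rightarrow^+zYz'$ shows that
$Y\to\langle B\rangle Y\langle B'\rangle$ is a loop rule. Replace the derivations
number $d+1$ and $d+2$ by this rule. The tree gets smaller, and $z$ becomes
\[
z_1\cdots z_d\ \langle B\rangle\ z_{d+3}\cdots z_k .
\]
To reach a contradiction, we choose intervals so that every letter stays
available at all times when it was available before. We do this for $z$. The same
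step is then applied to $z'$.

For a class $c$ of $z$, let $\first(c)$ and $\last(c)$ be the least and the
greatest time in the intervals for $c$ in $z$. By reflexivity of $\PP$, they come
from the first and the last symbol of $z$ with class $c$. Write $c\leadsto c'$ if
there is a $\PP$-path, possibly empty, from $c$ to $c'$ through classes of $z$.
Define
\[
s(c)=\max_{c'\leadsto c}\first(c'),\qquad e(c)=\min_{c\leadsto c'}\last(c').
\]
Both functions are non-decreasing along $\PP$. We claim:
\begin{itemize}
\item[(a)] every time for $c$ in $z_{d+1}\cdots z_k$ is at least $s(c)$;
\item[(b)] every time for $c$ in $z_1\cdots z_{d+2}$ is at most $e(c)$.
\end{itemize}
For (a), take a path $c_1,\dots,c_l=c$ with $l\le d$. Choose the first symbol with
class $c_1$, which lies in $z_1$, and a symbol with class $c_h$ in $z_h$ for
$1<h\le l$. Applying (T1) along these symbols, and once more for the pair
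$(c,c)$, gives the lower bound $\first(c_1)$. Claim (b) is symmetric. Since $c$
occurs in $z_{d+1}$, we get
\[
\first(c)\le s(c)\le e(c)\le\last(c).
\]

Give $\langle B\rangle$ the intervals $[s(c),e(c)]$. Replace each endpoint $\tau$
for class $c$ by $\min(\tau,s(c))$ in $z_1\cdots z_d$, and by $\max(\tau,e(c))$ in
$z_{d+3}\cdots z_k$. Inside the new factor, (T1) and (T2) hold because $s\le e$ and
both are non-decreasing along $\PP$. Constraints involving a symbol outside the
factor still hold, because all new times for $c$ lie in $[\first(c),\last(c)]$.
Finally, by (a) and (b), every time removed from an interval for $c$ lies in
$[s(c),e(c)]$. At such times $\langle B\rangle$ makes all letters of class $c$ in
$z$ available.
\end{proof}

\subsection{Final step}\label{sec:final}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:leader}]
The algorithm has four steps.
\begin{enumerate}
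\item Guess a regime, and for each location a list of distinct markers. Build a
  grammar $\Gg$ for the words of $E$ whose projection on $\Delta$ is well formed
  and has these lists of markers.
\item Guess a scheme for $\Gg$ within the bound of Lemma~\ref{lem:small}. Only
  the order of the endpoints matters, so we take them to be $1,\dots,p$.
\item Guess a letter $b_h$ available at time $h$, for each $h$. Let $B_h$ be the
  set of letters available strictly between $h$ and $h+1$. Let $J$ be the
  projection on $\Delta$ of the ideal
  \[
  \set{b_1,\eps}\,B_1^*\,\set{b_2,\eps}\cdots B_{p-1}^*\,\set{b_p,\eps}.
  \]
\item Check that $J$ meets each required set, and meets $W_a$ for each guessed
  marker $\nu(a)$.
\end{enumerate}

The guest letters for one location form a single class. Hence reordering affects
neither well-formedness nor the lists of markers. Suppose that the instance is
positive, and take $\gamma$ from Proposition~\ref{prop:stem} and
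Lemma~\ref{lem:capacity}. By Lemmas~\ref{lem:leader} and~\ref{lem:small},
$\gamma$ is covered by a small scheme. So it lies in one of the ideals $J$, and
the algorithm accepts.

Conversely, if the algorithm accepts, the witnesses of step~4 are subwords of a
single word of $J$. This word is covered by the scheme. By
Lemmas~\ref{lem:sound} and~\ref{lem:leader}, it is a subword of a well-formed
compatible word with the guessed markers. Lemma~\ref{lem:capacity} gives a stem,
so the instance is positive.

We turn to the complexity. The alphabet $\Gamma$ has at most $2d$ classes. The
conditions added to $U_D$ in step~1 are checked by storing, for each location, a
value, one bit, and a position in the list of markers. So the size $N$ of $\Gg$ is
exponential, and polynomial for fixed $d$. The same holds for the bound $H$ given
by Lemma~\ref{lem:small}. For a finite-state leader we take $\Gg$ right-linear,
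and then $p=O(dH)$. For a pushdown leader, $p\le d\cdot 2^{O(H)}$.

A loop rule of a right-linear grammar is verified by guessing a cycle of length at
most $N(|\Gamma|+1)$. In general it is verified in time polynomial in
$N\cdot2^{|\Gamma|}$, by annotating nonterminals with the sets of letters they
generate.

For step~4, note that words of $J$ contain $\nu(a)$ at most once. So $\nu(a)$
occurs in at most one atom, which is not starred. The test for $W_a$ is then the
last test of Lemma~\ref{lem:test}, applied to the ideals on the two sides of this
atom with markers removed. Thus step~4 takes time polynomial in the input and in
$(pd|G|)^d$, also for pushdown contributors. The four upper bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noleader}]
With no leader we may take $\Lambda=\emptyset$, and a word is compatible iff it is
legal and ends in $m$. Guess the regime and a sequence $a_1,\dots,a_t$ of distinct
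writes. Let $B_i$ consist of $a_h$ and $a_h^r$ for $h\le i$, and of the reads
$r(x,0)$ such that none of $a_1,\dots,a_i$ writes to $x$. Check that
$r(x,m(x))\in B_t$ for all $x$, and perform step~4 with
\[
J=B_0^*\,\set{\nu(a_1),\eps}\,B_1^*\cdots\set{\nu(a_t),\eps}\,B_t^* .
\]
The word $\gamma$ built from a stem in Lemma~\ref{lem:capacity} lies in such an
ideal. Conversely, every word of $J$ is a subword of a well-formed compatible
word with these markers. To obtain one, insert the missing markers, insert $a_h$
before each read $a_h^r$ that follows $\nu(a_h)$, and append those writes
$w(x,m(x))$ that are among the $a_h$.

The ideal has polynomially many atoms. So the automata of Lemma~\ref{lem:test}
have states of polynomial size, and can be explored on the fly. This gives the
upper bounds. The lower bounds are those of~\cite{AAR20,AAF23} for reachability
under TSO. They transfer to PSO by inserting $\sfence$.
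\end{proof}

\section{Reachability}\label{sec:reach}

We now prove the lower bounds of Theorem~\ref{th:leader}. It suffices to consider
reachability under TSO. We reduce from square tiling.
\medskip

\noindent\textbf{Input:} A finite set $\Theta$ of tiles, horizontal and vertical
relations on $\Theta$, and a word of $n$ tiles.

\noindent\textbf{Question:} Can the $M\times M$ square be tiled according to both
relations, so that the first row begins with this word?
\medskip

By the usual encoding of Turing machines~\cite{vEB97}, this problem is hard for
\NP, \NEXPTIME\ and \TNEXPTIME\ when $M$ is $n$, $2^n$ and $2^{2^n}$,
respectively.

Our processes use loops of $M$ iterations, nested to depth two. For $M=n$ they
count in their control states. For $M=2^n$ they may keep a binary counter in
$O(n)$ \emph{scratch locations}. Alternatively they may use the stack: a procedure
of level $h$ calls level $h-1$ twice, and level $0$ runs the loop body. For
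$M=2^{2^n}$ they use this recursion with the level kept in scratch locations.
These four cases match the four entries of the table.

The leader has its own scratch locations. Those of contributors are shared by all
contributors, and we will have to show that they behave as private variables.

There are eight further locations: $y$, $z_0$, $z_1$, $z_2$, $\xflag$, $\xstop$,
$\xdone_1$, $\xdone_2$. The values are $0$, $1$, $\#$ and the tiles. Encode tiles
by bit strings of a common length $b\ge1$. To \emph{output} a tile means to
perform $w(z_\beta,1)\,w(z_2,1)$ for each of its bits $\beta$ in turn. Put
$\ell=2bM(M-1)$.

A contributor chooses a type $t\in\set{1,2}$ and runs the following program. It
may stop at any point.
\begin{enumerate}
\item Perform $w(\xflag,1)$.
\item Read from $y$ a tile followed by $\#$, and do this $M^2$ times. If $t=1$,
  then after each tile of the first $M-1$ rows output some tile that may be placed
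  below it. If $t=2$, then output each tile of the last $M-1$ rows.
\item Perform $r(\xstop,0)\,w(\xdone_t,1)$.
\end{enumerate}
The leader accepts when it completes the following program.
\begin{enumerate}
\item Guess tiles $\theta_1,\dots,\theta_{M^2}$ row by row, checking the initial
  word and the horizontal relation. Write $\theta_1,\#,\dots,\theta_{M^2},\#$ to
  $y$.
\item Perform $w(\xstop,1)\,\mfence\,r(\xflag,0)$.
\item Repeat $\ell$ times: guess $z\in\set{z_0,z_1,z_2}$ and perform
  $r(z,0)\,w(z,0)\,\mfence$.
\item Read $1$ from $\xdone_1$ and $\xdone_2$, and then $0$ from $z_0$, $z_1$ and
  $z_2$.
\end{enumerate}
Both automata have polynomial size. We call the part of an execution between the
read and the write of one iteration of step~3 a \emph{window} for $z$. Because of
the fences, the $\ell$ windows follow one another without overlap.

\begin{lemma}
The system has an execution iff the square can be tiled.
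\end{lemma}

\begin{proof}
Given a tiling, let the leader guess it, and take one contributor of each type.
They read every value written to $y$ and then read $\xstop$, while all their
writes stay in their buffers. Both output the last $M-1$ rows. The leader performs
step~2, and then opens windows for the corresponding sequence of locations. In the
$h$-th window, both contributors empty their buffers up to and including their
$h$-th output write. After the last window they empty the rest, and the leader
performs step~4.

Conversely, take any execution. For $t=1,2$, let $C_t$ be the contributor whose
write to $\xdone_t$ is read by the leader. Every read of $C_t$ equals or precedes
its $r(\xstop,0)$. This precedes the leader's $w(\xstop,1)$, and hence the leader's
$r(\xflag,0)$. The latter precedes every write of every contributor, since each
contributor writes to $\xflag$ first. So each read of a scratch location by $C_t$
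returns its own last write, or $0$ if there is none. Therefore $C_t$ counts
correctly.

It follows that $C_t$ reads $y$ exactly $2M^2$ times. Consecutive reads have
different non-zero values, and there are only $2M^2$ writes to $y$. Hence $C_t$
reads exactly $\theta_1,\dots,\theta_{M^2}$.

Consider an output write of $C_t$, to a location $z$. It precedes the leader's last
read of $z$, so there is a next access of the leader to $z$. This access cannot be
a read: the leader's reads of $z$ are not forwarded, and this one would return $1$.
So the output write lies in a window for $z$. Consecutive output writes concern
different locations, so they lie in different windows. There are $\ell$ output
writes and $\ell$ windows. Hence the locations written by $C_t$ are exactly those
guessed by the leader, in the same order.

Thus $C_1$ and $C_2$ output the same tiles. This says that $\theta_{i+M}$ may be
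placed below $\theta_i$ for all $i\le M^2-M$, so the guessed tiles form a tiling.
\end{proof}

This completes the proof of Theorem~\ref{th:leader}.

\section{Fair liveness}\label{sec:fair}

When $L_C$ is not closed under prefixes, a contributor that supplies a write must
be able to continue afterwards. So we cannot use Lemma~\ref{lem:capacity}. Fix a
regime. We first reduce $V_C$ to a finite set, and then describe the periods during
which each write can be supplied.

\subsection{Finitely many heads}

\begin{lemma}\label{lem:basis}
One can compute a finite set $F\subseteq V_C$, and a set $F_V\subseteq F\cap V$ for
each required set $V$, with the following property. If there is a stem, then there
is one whose contributor words belong to $F$ and include a word of each $F_V$.
\end{lemma}

\begin{proof}
A \emph{pointed word} is a triple $(v,a,v')$ where $a$ is a write. It is
\emph{valid} if $vav'\in V_C$. We compare pointed words with the same $a$ by the
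subword order on both sides.

Following the method of Valk and Jantzen~\cite{VJ85}, we compute a finite set
$\mathcal B$ of valid pointed words such that every valid one is above an element
of $\mathcal B$. Start with $\mathcal B=\emptyset$. The pointed words above no
element of $\mathcal B$ form, effectively, a finite union of sets
$J\times\set{a}\times J'$ with $J,J'$ ideals. By Lemma~\ref{lem:test} we can decide
whether this union contains a valid pointed word. If it does, enumerate its
elements by length until one is above a valid pointed word. This is decidable by
the same lemma. The element found is itself valid, by minimality, and we add it to
$\mathcal B$. Higman's lemma shows that the procedure terminates.

In the same way we compute finite sets $F_V\subseteq V$ such that every word of $V$
has a subword in $F_V$. Let $F$ consist of these sets and of the words $vav'$ with
$(v,a,v')\in\mathcal B$.

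Now take a stem. For each write of each contributor, embed an element of
$\mathcal B$ into that contributor's word, with its point on this write. For each
required set $V$, embed a word of $F_V$ into a contributor word from $V$. Replace
every contributor letter by one copy for each embedding that uses it. Every write
keeps at least one copy. By Remark~\ref{rem:copy}, the result is a stem of the
required form.
\end{proof}

\subsection{Set semantics}

Let $q'$ be the number of required sets. A \emph{core} is a list of at most
$q'+2\sum_{f\in F}|f|$ words of $F$, including a word of each $F_V$, together with a
shuffle $b_1\cdots b_t$ of this list. For $0\le i\le t$, put a write in $K_i$ if it
is the $h$-th letter of some $f\in F$, and the list has two copies of $f$ whose
$h$-th letters lie in $b_1\cdots b_i$ and in $b_{i+1}\cdots b_t$, respectively. The
\emph{language} of the core is
\[
K_0^*\,b_1\,K_1^*\cdots b_t\,K_t^* .
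\]

\begin{lemma}\label{lem:core}
There is a stem iff the language of some core contains a compatible word.
\end{lemma}

\begin{proof}
Take a stem as in Lemma~\ref{lem:basis}. Select one contributor for each $F_V$. For
each $f$ that occurs and each $h\le|f|$, select also the first and the last
contributor with word $f$ to perform its $h$-th letter. The selected contributors
form a core. Erase the reads of all other contributors. Each of their writes lies
between the corresponding writes of two selected contributors. So the remaining
contributor letters form a compatible word in the language of the core.

Conversely, take a legal shuffle witnessing compatibility. Consider a write taken
from a factor $K_i^*$. It is the $h$-th letter of a word $f$, of which the core has
an early copy and a late copy. Create a contributor that repeats the first $h-1$
letters of the early copy, performs this write, and repeats the letters of the late
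copy after the $h$-th. Its word is $f$. Doing this for every such write gives a
stem, by Remark~\ref{rem:copy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fair}]
There are finitely many regimes and cores. By Proposition~\ref{prop:stem} and
Lemmas~\ref{lem:core} and~\ref{lem:leader}, it suffices to decide whether some word
of $E$ has a reordering whose projection on $\Delta$ is in the language of a given
core.

A word has such a reordering iff its positions can be given phases $0,\dots,2t$ so
that:
\begin{itemize}
\item phases do not decrease along preserved pairs;
\item the guest letters of phase $2i$ belong to $K_i$;
\item phase $2i-1$ has exactly one guest letter, namely $b_i$.
\end{itemize}
Indeed, sorting by phase and then by position gives the reordering. A finite
automaton can guess and check the phases. So the question reduces to emptiness of a
pushdown automaton.
\end{proof}

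\section{Conclusion}

We have determined the complexity of parametric reachability with a leader under
TSO and PSO, answering a question of~\cite{AAF23}. The leader raises it from
\PSPACE\ to \NEXPTIME\ for finite-state processes, and from \EXPTIME\ to
\TNEXPTIME\ for pushdown processes. As under sequential consistency, liveness is
no harder than reachability. It remains decidable under fairness, but our
algorithm for that case relies on Higman's lemma and does not give the exact
complexity. We also leave open the exact complexity for a pushdown leader with
finite-state contributors.

\appendix

\section{Proof of Proposition~\ref{prop:stem}}\label{app:stem}

\subsection{From an execution to a stem}

Take an execution witnessing that the instance is positive. Let $K$ and $\Lambda$ be
the sets of writes performed infinitely often by contributors and by the leader,
respectively. Choose finite initial segments $T_0\subseteq T_1\subseteq T$ of the
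execution as follows.
\begin{itemize}
\item After $T_0$, the writes of contributors are in $K$ and those of the leader are
  in $\Lambda$.
\item Every location that is not quiet is written in $T_1\setminus T_0$.
\item For each $a\in K$, fix a contributor that performs $a$ infinitely often. Fix an
  occurrence $p_a$ of $a$ in its trace such that no event from $p_a$ on is in $T_1$.
  The segment $T$ contains all events before $p_a$ in this trace.
\end{itemize}
The non-forwarded accesses of $T$ form a legal word $\sigma$. Let $m$ be the memory
in which it ends. A read after $T_1$ takes its value from a write after $T_0$,
unless its location $x$ is quiet, in which case its value is $m(x)$. So all accesses
after $T_1$ are in $A$. The segment $T$ induces a cut of every trace, with tail in
$A^\infty$, and $\sigma$ is a shuffle of the heads. These include a word of each
$V_i$.

For $a\in K$, the events before $p_a$, ordered as in the execution, form another cut
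of the chosen trace. Its head is in $V_a$, and is a subword of the head induced by
$T$. By Remark~\ref{rem:copy}, we may add to $\sigma$ any number of contributors with
this head. We call them \emph{suppliers} of $a$, and add at least one.

The leader's tail satisfies (L1). For (L2), let $j$ be a read $r(x,g)$ in the tail
with $w(x,g)\notin K$. If $x$ is quiet, all accesses to $x$ in the tail are
$r(x,m(x))$. Otherwise $j$ takes its value from a write $i$ after $T_0$. This is a
write of the leader, so by (E1) and (E2) it is the source of $j$. The reads of $x$
between $i$ and $j$ in the trace precede $j$, so they also take their value from $i$.
The accesses to $x$ before $i$ in the trace precede $i$, so they are in the tail only
if $i$ is. Hence the previous access to $x$ in the tail, if any, has value $g$. If
there is none, then $i$ is the last write to $x$ in $T$, and $m(x)=g$.

It remains to turn the leader's cut into a prefix of its trace. Let $u$ be the
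shortest prefix containing the cut. Append to $\sigma$ the accesses of $u$ that are
outside the cut, in trace order. Precede each read $a^r$ among them with $a\in K$ by
the write $a$. This write is performed by an additional supplier, whose cut we extend
by $p_a$. By (L2), the new word is legal.

It ends in a memory $m'$, where $m'(x)$ is the value of the last appended access to
$x$, or $m(x)$ if there is none. So $m'$ agrees with $m$ on quiet locations, and $A$
does not change. The leader's trace after $u$ satisfies (L1) and (L2) with respect to
$m'$. We have obtained a stem for $(K,\Lambda,m')$.

\subsection{From a stem to an execution}

Take a stem. By Remark~\ref{rem:copy}, we may assume that the required sets are
represented by distinct contributors. Fix a witnessing trace and cut for every
contributor, and a trace $uu'$ for the leader as in the definition of $U_D$. Call the
contributor representing $V_a$ a supplier of $a$.

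The conditions on $u'$ and on tails are regular. So we may choose $u'$ and the traces
of suppliers to be finite or ultimately periodic, without changing $u$ or the heads.
There is then a number $\ell$ with two properties:
\begin{itemize}
\item In the tail of a supplier of $a$, consecutive occurrences of $a$ are at distance
  at most $\ell$.
\item The accesses of $u'$ split into infinitely many \emph{blocks} of length at most
  $\ell$, each containing every write of $\Lambda$. If there are finitely many
  accesses, then $\Lambda=\emptyset$ and we pad with empty blocks.
\end{itemize}
Put $c=|A|(\ell+1)$. Using Remark~\ref{rem:copy}, replace each supplier by
$c(\ell+1)+1$ copies. We extend the stem to a legal word that executes all tails and
all accesses of $u'$. Since a head followed by its tail is a view,
Lemma~\ref{lem:views} then gives the required execution.

A supplier of $a$ is \emph{parked} whenever its next access is $a$. The parked
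suppliers of $a$ wait in a first-in first-out queue, which initially holds all of
them. To \emph{call} $a$ means that the first supplier in this queue leaves it and
performs its write.

For $b\in A$, a \emph{burst} for $b$ is the following sequence. If $b=a^r$ with
$a\in K$, first call $a$. Then every contributor that is not parked and whose next
access is $b$ performs this one access.

The extension consists of infinitely many \emph{rounds}. A round has one step for each
$b\in A$. In this step the leader executes its next block, and we call $a$ immediately
before each of its reads $a^r$ with $a\in K$. The step also contains one burst for $b$.
If $x$ is the location of $b$, the burst is placed:
\begin{enumerate}
\item immediately after an occurrence of $a$ in the block, if $b=a^r$ with
  $a\in\Lambda\setminus K$;
\item otherwise, immediately before a write to $x$ in the block, if $\Lambda$ contains
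  a write to $x$;
\item otherwise, at the end of the block.
\end{enumerate}

\emph{Every call is possible.} A round has at most $c$ calls. A contributor that is not
parked at the start of a round, and has not finished its tail, advances during that
round. So a supplier called in round $t$ is parked again by the end of round $t+\ell$.
Hence at most $c(\ell+1)$ suppliers are out of their queues at any time, and no queue
is ever empty.

\emph{Every tail is executed entirely.} Contributors that are not parked advance in
every round. Each $a\in K$ is called in every round, in the burst for $a^r$. So every
parked supplier is eventually called.

\emph{The word is legal.} Quiet locations are never written after the stem, so their
reads are correct. A read $a^r$ with $a\in K$ follows a call of $a$, with no write in
between. A contributor's read $a^r$ with $a\in\Lambda\setminus K$ follows the leader's
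write $a$ in the same way.

There remains a leader's read $r(x,g)$ with $w(x,g)\in\Lambda\setminus K$. In this
case contributors write to $x$ only in a burst immediately before a leader's write to
$x$, or in a call for a leader's read of $x$. The present read has no such call. So $x$
has not been written since the leader's previous access to $x$ in $u'$, or since the
end of the stem if there is none. By induction along the word, $x$ held the value of
that access right after it, and it held $m(x)$ at the end of the stem. By (L2), the
relevant value is $g$. \qed

\end{document}
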